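\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title[L-infinity optimization to tree space]{L-infinity optimization to tree space is hard to approximate below 5/3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ultrametric that is $l^\infty$-nearest to a given dissimilarity map can be found in polynomial time. For general tree metrics, Agarwala, Bafna, Farach, Paterson, and Thorup gave a $3$-approximation algorithm and proved that ratios below $9/8$ are NP-hard. We show that a polynomial-time algorithm with any ratio below $5/3$ would decide satisfiability of $3$-CNF formulas on $m$ variables in randomized time $2^{O(m^{9/10})}$. Under the randomized Satisfiability Hypothesis, such a ratio is not attainable on $n$ taxa even in time $n^{O((\log n)^c)}$ with $c<1/9$. The same holds for the distance to the tropical Grassmannian of lines. The proof connects tree fitting to the unambiguous DNF formulas that arise in the clique versus independent set problem.

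\smallskip
\noindent\textbf{MSC Classes:} 68Q17, 05C05, 92D15, 14T90
\end{abstract}

\maketitle

\section{Introduction}

Distance-based phylogenetics seeks a tree that explains a table of measured distances between species. Because of noise, the table is almost never a tree metric, so one asks for a tree metric as close to it as possible. We measure closeness in the $l^\infty$-norm. This norm bounds the error on every pair of species at once. It is also the one suggested by tropical geometry, where ultrametrics form a Bergman fan \cite{AK} and tree metrics lie on a tropical Grassmannian \cite{SS}.

For ultrametrics the problem is well understood. Farach, Kannan, and Warnow \cite{FKW} and Chepoi and Fichet \cite{CF} compute a nearest ultrametric in polynomial time, and Ardila \cite{Ardila} extends the underlying construction to matroids. Bernstein and Long \cite{BL} pose the problem of describing all nearest ultrametrics and all nearest tree metrics. Bernstein \cite{Bernstein} treats the first case: the nearest points in any Bergman fan form a tropical polytope, for which he gives generators.

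Ultrametrics presuppose a molecular clock. Without one, we must optimize to the space of all tree metrics. This space is not tropically convex, and the first question is how close to it an efficient algorithm can get. In 1996, Agarwala, Bafna, Farach, Paterson, and Thorup \cite{ABFPT} used a reduction to ultrametrics to find a tree metric with at most $3$ times the optimal error. They also proved that ratios below $9/8$ are NP-hard. Other norms have since seen major progress, such as the constant-factor $l^1$-approximation of \cite{CDKPT}; see \cite{CDKP} for a recent account. We know of no published improvement to either of the constants $9/8$ and $3$.

In this paper we raise the barrier to $5/3$. Theorem~\ref{thm:reduction} converts a $3$-CNF formula on $m$ variables into a metric on $2^{O(m^{9/10})}$ taxa. The metric is within distance $3$ of tree space if the formula is satisfiable, and otherwise its distance is at least $5-\varepsilon$ with high probability. Theorem~\ref{thm:hardness} deduces that no polynomial-time algorithm has ratio below $5/3$, assuming the randomized Satisfiability Hypothesis of \cite{SH}. This assumption is weaker than the randomized Exponential Time Hypothesis, which we do not use. It is stronger than $\mathrm{P}\ne\mathrm{NP}$, and we do not claim NP-hardness at ratio $5/3$. Nor do we determine whether $5/3$ is attainable.

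The reduction forces prescribed pairs of paths in a tree to be disjoint. Such quartet constraints have been a source of hardness since the work of Steel \cite{Steel}. The difficulty here is that a dissimilarity map has no missing entries, so every other distance must also be predicted, to within the allowed error, without knowing a satisfying assignment. We make these predictions using an unambiguous DNF formula. G\"o\"os \cite{Goos} used such formulas to prove superlogarithmic lower bounds for the clique versus independent set problem of Yannakakis \cite{Yan}. Nearly optimal ones were found by Balodis, Ben-David, G\"o\"os, Jain, and Kothari \cite{BBGJK}, and optimal ones by Pabbaraju \cite{Pab}. Our Definition~\ref{defn:term} adapts the idea behind the quadratic construction in \cite{BBGJK}. We also borrow the viewpoint of query games from proof complexity \cite{Pudlak} and the two-round Feistel permutation from cryptography \cite{LR}. We prove all that we need about these objects.

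Section~\ref{sec:prelim} fixes notation and recalls standard facts. Section~\ref{sec:results} states the results and derives them from Theorem~\ref{thm:reduction}, whose proof occupies the rest of the paper. Section~\ref{sec:tables} develops the combinatorial ingredients. Section~\ref{sec:metric} constructs the metric and fits a tree to it when the formula is satisfiable. Section~\ref{sec:lower} shows that no tree fits when it is not.

\section{Preliminaries on tree metrics and satisfiability}\label{sec:prelim}

Let $X$ be a set of $n$ \emph{taxa}. We regard a \emph{dissimilarity map} on $X$ as a vector $\delta\in\rr^{\binom X2}$, and write $\one$ for the all-ones vector. Given a finite tree $T$ with nonnegative edge lengths and a map from $X$ to the vertices of $T$, the path lengths between taxa form a \emph{tree metric}. The set of tree metrics is denoted $\calt_X$. Attaching pendant edges shows that it is closed under adding positive multiples of $\one$. Let
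\[
\calg_X:=\calt_X+\rr\one .
\]
Up to a sign convention, this is the tropical Grassmannian of lines \cite{SS}. For $S\subseteq\rr^{\binom X2}$ we put $d(\delta,S):=\inf_{t\in S}\|\delta-t\|_\infty$.

\begin{ex}\label{ex:four}
Let $X=\{1,2,3,4\}$, let $\delta(1,2)=\delta(3,4)=27$, and let the other four values be $17$. The three sums $\delta(i,j)+\delta(i',j')$ over complementary pairs are $54,34,34$. For an element of $\calg_X$ the largest such sum is attained twice, by the four-point condition \cite[Chapter~7]{SempleSteel}. An error of $\alpha$ therefore requires $54-2\alpha\le34+2\alpha$, and so $d(\delta,\calg_X)\ge5$.
\end{ex}

The \emph{randomized Satisfiability Hypothesis} (rSH) \cite{SH} asserts that there is no $\varepsilon>0$ for which a bounded-error randomized algorithm decides satisfiability of CNF formulas of length $s$ in time $O(2^{s^{1-\varepsilon}})$. A CNF formula of length $s$ reduces to a $3$-CNF formula on $O(s)$ variables. So rSH excludes time $2^{O(m^{1-\varepsilon})}$ for $3$-CNF formulas on $m$ variables. We assume that formulas have no repeated clauses.

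We will use three classical facts.
\begin{enumerate}
\item (Erd\H{o}s and Rado \cite{ER}.) Any family of more than $\kappa!(\ell-1)^\kappa$ sets of a common size at most $\kappa$ contains a \emph{sunflower} of $\ell$ sets, that is, $\ell$ sets whose pairwise intersections are all equal.
\item (Tur\'an.) A graph on $s$ vertices with no independent set of size $L$ has at least $s^2/L-s$ ordered pairs of adjacent vertices.
\item (Chebyshev.) For large $s$, the product of the primes up to $s$ exceeds $2^{s/2}$.
\end{enumerate}

\section{Results for phylogenetics: l-infinity nearest tree metrics}\label{sec:results}

Our results all follow from one unconditional statement.

\begin{thm}\label{thm:reduction}
There is a randomized algorithm that takes a $3$-CNF formula $\psi$ on $m$ variables and an odd integer $\tau\ge3$, runs in time $2^{O(m^{9/10})}\tau^{O(1)}$, and outputs a rational dissimilarity map $\delta$ on a set $X$, with values in $[17,27]$, such that
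\begin{enumerate}
\item if $\psi$ is satisfiable, then $d(\delta,\calt_X)\le3$, and
\item if $\psi$ is unsatisfiable, then $d(\delta,\calg_X)\ge5-4/\tau$ with probability at least $2/3$.
\end{enumerate}
\end{thm}

Since $27\le17+17$, the output is always a metric. We give the consequences before the proof. A \emph{$\rho$-approximation algorithm} takes a rational metric $\delta$ and, with probability at least $2/3$, returns $t\in\calt_X$ with $\|\delta-t\|_\infty\le\rho\cdot d(\delta,\calt_X)$.

\begin{thm}\label{thm:hardness}
Assume rSH, and let $\rho<5/3$ and $0\le c<1/9$. Then no $\rho$-approximation algorithm runs in time $n^{O((\log n)^c)}$, even on metrics whose entries have bounded bit length. In particular, none runs in polynomial time. The same is true with $\calg_X$ in place of $\calt_X$, and for algorithms that only return a number between the optimal error and $\rho$ times it.
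\end{thm}

\begin{proof}
Fix $\tau$ with $3\rho<5-4/\tau$. The entries of the metric in Definition~\ref{defn:delta} are then multiples of $1/\tau$ in $[17,27]$. Given $\psi$, run the algorithm on the output of Theorem~\ref{thm:reduction} and accept if the resulting error, or the returned number, is at most $3\rho$. As $\calt_X\subseteq\calg_X$, this decides satisfiability with bounded error once the success probability of the algorithm has been amplified by repetition. Since $\log n=O(m^{9/10})$, the running time is $2^{O(m^{9(1+c)/10})}$, and $9(1+c)/10<1$.
\end{proof}

The gap carries over to multiplicative error. The \emph{tree distortion} of a metric $\delta$ is the infimum of those $\Delta$ for which some $t\in\calt_X$ satisfies $\delta\le t\le\Delta\delta$.

\begin{cor}
Assume rSH and let $1\le\rho<5/3$. For every sufficiently small rational $\eta>0$, no randomized polynomial-time algorithm distinguishes metrics of tree distortion at most $1+\eta$ from those of tree distortion greater than $1+\rho\eta$.
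\end{cor}

\begin{proof}
Fix $\tau$ as above. Put $s=6/\eta$ and $\delta'=\delta+s\one$, with $\delta$ from Theorem~\ref{thm:reduction}. If $t\in\calt_X$ is within $3$ of $\delta$, then $\delta'\le t+(s+3)\one\le(1+\eta)\delta'$. Conversely, if $\delta'\le t\le\Delta\delta'$, then all entries of $t-\delta'$ lie in $[0,(\Delta-1)(s+27)]$, so $2d(\delta,\calg_X)\le(\Delta-1)(s+27)$. In the unsatisfiable case this gives $\Delta-1\ge\eta(10-8/\tau)/(6+27\eta)$, which exceeds $\rho\eta$ for small $\eta$.
\end{proof}

We now explain informally where $3$ and $5$ come from. The taxa will be closely spaced points along the edges of a graph, in which certain pairs of edges are declared to \emph{conflict}. A satisfying assignment yields a drawing of the graph in a star. Typical edges sit at distance $2$ from the center, some edges pass through the center, and the edges in conflict with those retreat to distance $4$. Thus conflicting edges stay $4$ apart.

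The distance between two taxa in such a drawing could be anything from $0$ to $8$. We arrange that, for each pair, an interval of length $6$ containing it can be named in advance. Prescribing the midpoint of that interval costs an error of $3$. For neighboring taxa we use essentially $[-6,0]$, and for taxa on conflicting edges we use $[4,10]$. These midpoints differ by $10$, so a tree with error below $5$ must keep conflicting edges disjoint. This will be impossible when $\psi$ is unsatisfiable.

\section{Terms, arms, and random tables}\label{sec:tables}

The objects in this section depend only on an integer $k$, assumed throughout to exceed a suitable absolute constant. Set
\begin{gather*}
\kappa=4k^2,\qquad K=k^3,\qquad b=k^7,\qquad L=2^{3\kappa^2},\qquad \xi=\frac1{100L},\\
h=L^4,\qquad R=2h^4,\qquad M=L^2R^2,\qquad \lambda=KRM .
\end{gather*}
Note that $L,h,R,M,\lambda$ are all $2^{O(k^4)}$. Let $\ff$ be the field with $2^b$ elements. Fix a set $\cals\subseteq\ff$ of \emph{sites}, divided into three disjoint classes:
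\begin{itemize}
\item $k^4$ \emph{cells}, arranged in $k^2$ \emph{rows} of $k^2$ cells each;
\item one \emph{pointer} for each unordered pair of distinct rows, which we identify with that pair;
\item $L^2$ \emph{pivots}.
\end{itemize}

\begin{defn}\label{defn:term}
Choose a pointer $e$, a set $Q$ of $k+2$ rows with $e\subseteq Q$, and one cell from each row outside $Q$. Let $P$ consist of $e$ and the chosen cells. Let $N$ consist of all cells in the two rows of $e$, together with all pointers $e'\subseteq Q$ other than $e$. We call $(P,N)$ a \emph{term with pointer $e$}.
\end{defn}

The sets $P$ and $N$ are disjoint, and $|P\cup N|\le3k^2+\binom{k+2}2\le\kappa$. The number of terms is $2^{O(k^2\log k)}$. The next lemma is the form of unambiguity that we need.

\begin{lemma}\label{lem:unambiguous}
If terms $(P,N)$ and $(P',N')$ have different pointers, then $P\cap N'\neq\emptyset$ or $P'\cap N\ne\emptyset$.
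\end{lemma}

\begin{proof}
Let $e\ne e'$ be the pointers, and let $Q$ be the set of rows used for $(P,N)$. If $e'\subseteq Q$, then $e'\in P'\cap N$. Otherwise some row of $e'$ lies outside $Q$, and the cell of $P$ in that row belongs to $N'$.
\end{proof}

Let $Y=\zz/h\zz$. Partition $Y$ into $L^2$ blocks of size $L^2$, one block $Y_c$ for each pivot $c$, and let $c(y)$ be the pivot whose block contains $y$.

\begin{defn}
Take two disjoint copies of $Y^2$, whose elements are called \emph{left hubs} and \emph{right hubs}. A \emph{link} is a set consisting of one left hub and one right hub. An \emph{arm} is a link with one of its hubs distinguished as the \emph{base}. We write an arm as $(y_1,y_2,y_3,y_4,\sigma)$, where $(y_1,y_2)$ is the left hub, $(y_3,y_4)$ is the right hub, and $\sigma\in\{0,1\}$ specifies the base. Two arms are \emph{disjoint} if their links are disjoint.
\end{defn}

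There are $R$ arms. All the randomness of the reduction lies in the following \emph{tables}, which are chosen uniformly and independently:
\begin{itemize}
\item for each cell or pointer $c$, a symmetric function $g_c:\ff\times\ff\to\{0,1\}$ that vanishes on the diagonal;
\item a function $\chi$ from $\ff\times\ff$ to the set of arms;
\item for each $y\in Y$, a function $\gamma_y:\ff\to Y\times\{0,1\}$.
\end{itemize}

\begin{defn}
Let $\varphi$ be a partial function from $\cals$ to $\ff$. When $\varphi$ is defined at $c(y)$, put $\Gamma_y(\varphi):=\gamma_y(\varphi(c(y)))$. We say that $\varphi$ \emph{activates} the arm $(y_1,y_2,y_3,y_4,\sigma)$ if
\[
\Gamma_{y_2}(\varphi)\in\{y_3-y_1\}\times\{0,1\}\qquad\text{and}\qquad\Gamma_{y_3}(\varphi)=(y_4-y_2,\sigma).
\]
\end{defn}

\begin{lemma}\label{lem:matching}
Distinct arms activated by the same $\varphi$ are disjoint.
\end{lemma}

\begin{proof}
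Given $(y_1,y_2)$, the first condition determines $y_3$, and then the second determines $y_4$ and $\sigma$. Given $(y_3,y_4)$, the second condition determines $y_2$ and $\sigma$, and then the first determines $y_1$.
\end{proof}

\begin{defn}
A \emph{view} is a term $(P,N)$ together with a function $a:P\cup N\to\ff$. The elements of $a(P)$ are its \emph{positive values}. A set of views is \emph{separated} if no two of them have a positive value in common. Two views $a,a'$ are \emph{matched} if they have the same term $(P,N)$ and
\[
g_c(a(c),a'(c))=\begin{cases}1&\text{for all }c\in P,\\0&\text{for all }c\in N.\end{cases}
\]
In this case, with $e$ the pointer of the term, the \emph{color} of $(a,a')$ is the ordered pair of arms $\bigl(\chi(a(e),a'(e)),\,\chi(a'(e),a(e))\bigr)$.
\end{defn}

\begin{prop}\label{prop:tables}
With probability at least $2/3$, the tables have all of the following properties.
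\begin{enumerate}
\item[(T1)] Every separated set of $L$ views contains two matched views.
\item[(T2)] Let $\cala,\cala'$ be disjoint sets of at most $M$ views each, with separated union. If at least $M^2/(2L)$ pairs in $\cala\times\cala'$ are matched, then every ordered pair of arms is the color of one of them.
\item[(T3)] For every pivot $c$ and every $S\subseteq\ff$ with $|S|\ge L^6$, the pairs $(y,\gamma_y(s))$ with $y\in Y_c$ and $s\in S$ cover all but at most a fraction $\xi$ of $Y_c\times(Y\times\{0,1\})$.
\end{enumerate}
\end{prop}

\begin{proof}
We show that each property fails with probability tending to $0$ as $k\to\infty$. Let $V$ be the number of views, so that $V=2^{O(k^9)}$.

For (T1), put $\ell=2^{2\kappa}$. The number of terms times $\kappa!$ is at most $2^{\kappa^2}$, so among any $L$ views at least $\kappa!\,\ell^\kappa$ have the same term. Regard these as sets of pairs $(c,a(c))$ and extract a sunflower of $\ell$ of them. At each site of the term, its members take either one common value or $\ell$ distinct values. If the views are separated, the second alternative holds at every site of $P$.

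Fix such a sunflower before choosing the $g_c$. At a site with a common value, the condition for being matched holds automatically, since the site lies in $N$. At the other sites, different unordered pairs of views consult different entries of $g_c$. So the $\binom\ell2$ pairs are matched independently, each with probability at least $2^{-\kappa}$. A union bound over sunflowers shows that (T1) fails with probability at most $V^\ell\exp(-2^\kappa\ell/4)=o(1)$.

For (T2), fix the $g_c$, the sets $\cala,\cala'$, and an ordered pair of arms. The views in $\cala\cup\cala'$ take distinct values at their pointers. Hence the colors of the matched pairs in $\cala\times\cala'$ are independent and uniform. The given color is missed with probability at most $\exp(-M^2/(2LR^2))=\exp(-ML/2)$. There are at most $R^2(V+1)^{2M}$ choices, so the union bound is again $o(1)$.

For (T3), it suffices to treat $|S|=L^6$. The set $Y_c\times(Y\times\{0,1\})$ has $2L^6$ elements. Fix a subset $B$ of it of density greater than $\xi$. The probability that no pair $(y,\gamma_y(s))$ lies in $B$ is at most
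\[
\exp\Bigl(-\frac{|S|\,|B|}{2h}\Bigr)\le\exp(-\xi L^2\cdot L^6)=\exp(-L^7/100).
\]
There are at most $L^2\,2^{(b+2)L^6}$ choices of $c$, $S$, and $B$, and $b=o(L)$.
\end{proof}

\section{The metric associated to a formula}\label{sec:metric}

Let $\psi$ be a $3$-CNF formula on $m$ variables. Choose $k=O(m^{1/10})$ with $m\le k^{10}=Kb$, and add unused variables so that equality holds. Fix any choice of tables. Properties (T1)--(T3) play no role in this section.

Using a basis of $\ff$ over $\ff_2$, identify truth assignments with polynomials $f$ over $\ff$ of degree less than $K$. Each variable $z$ is then an $\ff_2$-linear function of $f$. By Lagrange interpolation, for each set $Z$ of $K$ sites there are functions $z_{Z,c}:\ff\to\ff_2$ such that
\begin{equation}\label{eq:interpolation}
z(f)=\sum_{c\in Z}z_{Z,c}(f(c))\qquad\text{for all }f.
\end{equation}
We also number the elements of $\ff$ from $0$ to $2^b-1$, so that they have residues modulo any prime.

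\begin{defn}
There are three kinds of \emph{queries}. Below, $Z$ denotes a set of $K$ sites.
\begin{enumerate}
\item A \emph{value query} is a site $c$. An answer is an element of $\ff$.
\item A \emph{residue query} is a pair $(Z,q)$ with $q\le b\lambda^2$ prime. An answer is a residue modulo $q$ for each $c\in Z$.
\item A \emph{clause query} is a pair $(Z,C)$ with $C$ a clause of $\psi$. An answer is a family of bits $\beta_{c,z}\in\ff_2$, indexed by $c\in Z$ and the variables $z$ of $C$, such that the values $z=\sum_c\beta_{c,z}$ satisfy $C$.
\end{enumerate}
A \emph{position} is a sequence of at most $D:=3\kappa+6$ queries with answers. It is \emph{legal} if, whenever it answers a value query $c$ by $s$, every value query $c$ in it has answer $s$, every residue that it gives for $c$ is the corresponding residue of $s$, and every bit $\beta_{c,z}$ in its answer to a clause query $(Z,C)$ equals $z_{Z,c}(s)$. The \emph{record} of a legal position is the partial function from $\cals$ to $\ff$ given by its value queries. Two legal positions are \emph{compatible} if their records agree wherever both are defined.
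\end{defn}

Define \emph{viable} positions by downward induction on length. A position is viable if it is legal and either it has length $D$, or every query has an answer that extends it to a viable position.

A satisfying assignment $f$ supplies an answer to every query, namely $f(c)$, the residues of the $f(c)$, or the bits $z_{Z,c}(f(c))$. Call a position \emph{true for $f$} if all of its answers arise in this way. True positions are viable, by induction. So if the empty position is not viable, then $\psi$ is unsatisfiable, and the reduction outputs Example~\ref{ex:four}. Assume from now on that the empty position is viable.

\begin{defn}\label{defn:graph}
We construct a multigraph $G$. Begin with one vertex for each hub and one \emph{middle vertex} for each link. For each arm $I$, join the base of $I$ to the middle vertex of its link by an edge labeled $(I,\emptyset)$.

Then proceed recursively. For each edge $(I,\pi)$ with $\pi$ of length less than $D$, and for each query, add a path between the endpoints of this edge. The path has new interior vertices. Its edges, in any order, are labeled $(I,\pi')$, where $\pi'$ ranges over the viable extensions of $\pi$ by an answer to that query. The edge $(I,\pi)$ itself is kept.
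\end{defn}

We say that the edges $(I,\pi)$ and their endpoints \emph{belong to} $I$. For a vertex $u$ of $G$, let $H(u)=\{u\}$ if $u$ is a hub. Otherwise, let $H(u)$ be the link of an arm to which $u$ belongs. Thus if $u$ belongs to $I$, then $H(u)$ contains the base of $I$ and is contained in the link of $I$.

\begin{defn}\label{defn:conflict}
Edges $(I,\pi)$ and $(J,\pi')$ of $G$ \emph{conflict} if
\begin{enumerate}
\item the arms $I$ and $J$ are disjoint,
\item the record of $\pi$ activates $J$ and the record of $\pi'$ activates $I$, and
\item the records of $\pi$ and $\pi'$ restrict to matched views $a$ and $a'$, respectively, such that $(a,a')$ has color $(I,J)$.
\end{enumerate}
\end{defn}

This relation is symmetric, and conflicting edges have no common endpoint.

Regard each edge of $G$ as a segment of length $2$ and divide it into $\tau$ equal pieces. The set $X$ of taxa consists of the vertices of $G$ and the division points. Two taxa are \emph{consecutive} if they bound a piece. For a division point $p$, let $x(p)$ be the edge containing it, let $u(p)$ be the nearer endpoint of that edge, and let $\theta(p)\in(0,1)$ be the distance from $p$ to the midpoint of the edge. The nearer endpoint is unique because $\tau$ is odd. For a vertex $p$, let $x(p)$ be any fixed incident edge, and put $u(p)=p$ and $\theta(p)=1$.

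\begin{defn}\label{defn:delta}
For distinct taxa $p,p'$, define $\mu(p,p')$ by the first of the following rules that applies.
\begin{enumerate}
\item If $p,p'$ are consecutive, then $\mu(p,p')=8/\tau-6$.
\item If $p,p'$ lie on two conflicting edges, one on each, then $\mu(p,p')=4$.
\item If $H(u(p))\cap H(u(p'))\ne\emptyset$, then $\mu(p,p')=0$.
\item If the positions of $x(p)$ and $x(p')$ are compatible, then $\mu(p,p')=2\theta(p)+2\theta(p')$.
\item Otherwise, $\mu(p,p')=2$.
\end{enumerate}
The output of the reduction is $\delta:=\mu+23\cdot\one$.
\end{defn}

In rule (2), an edge is understood to contain its endpoints. No pair falls under both (1) and (2). Indeed, one of two consecutive taxa is a division point, and the only edge containing it contains the other taxon too. All values of $\mu$ lie in $[-6,4]$, so all values of $\delta$ lie in $[17,27]$.

\begin{lemma}\label{lem:time}
The tables can be sampled and $\delta$ computed in time $2^{O(k^9)}\tau^{O(1)}$.
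\end{lemma}

\begin{proof}
Both $|\cals|$ and $b\lambda^2$ are $2^{O(k^4)}$, and $\psi$ has $O(k^{30})$ clauses. Since $K=k^3$ and $b=k^7$, there are $2^{O(k^7)}$ pairs consisting of a query and an answer. Since $D=O(k^2)$, there are $2^{O(k^9)}$ positions, and $G$ has $2^{O(k^9)}$ edges. The tables have $2^{O(k^7)}$ entries. The field, viability, and conflicts can all be computed by exhaustive search within the stated time.
\end{proof}

\begin{prop}\label{prop:complete}
If $\psi$ is satisfiable, then $d(\delta,\calt_X)\le3$.
\end{prop}

\begin{proof}
Fix a satisfying assignment $f$. Call an arm \emph{active} if the restriction of $f$ to $\cals$ activates it. We will draw $G$ in a star with one ray of length $4$ for each hub.

We first assign to each vertex $u$ a ray from $H(u)$. Each hub receives its own ray. By Lemma~\ref{lem:matching}, every link has an inactive arm. Choose one, call it $I$, and let $I'$ be the other arm of the link. Assign all vertices belonging to $I'$, including the middle vertex, to the ray of the base of $I'$. Now the endpoints of $(I,\emptyset)$ have different rays. Call an edge with this property \emph{cut}.

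Continue through the recursive construction of $I$. If $(I,\pi)$ is not cut, give the vertices on the paths added for it the common ray of its endpoints. If $(I,\pi)$ is cut and $\pi$ is true for $f$, then each of these paths has exactly one edge with a true position, and we switch from one ray to the other at that edge. By induction, the cut edges of $I$ are exactly those with true positions. In summary, every cut edge of $G$ has a true position, and all vertices of an active arm receive the ray of its base.

Call an edge \emph{high} if it conflicts with a cut edge. By Definition~\ref{defn:conflict}(2), a high edge belongs to an active arm, and so it is not cut. The key property is the following.
\begin{equation}\label{eq:key}
\text{High edges with compatible positions belong to the same arm.}
\end{equation}
To prove it, let $(I,\pi)$ and $(J,\pi')$ be such edges. The records of cut edges agree with $f$. So the record of $\pi$ restricts to a view $a$, with term $(P,N)$ and pointer $e$, which is matched with the restriction of $f$ and satisfies $\chi(a(e),f(e))=I$. In the same way, $\pi'$ gives a view $a'$, with term $(P',N')$ and pointer $e'$, such that $\chi(a'(e'),f(e'))=J$. Compatibility says that $a$ and $a'$ agree on common sites. At a site $c$ of $P\cap N'$ or $P'\cap N$, the number $g_c(a(c),f(c))$ would have to be both $0$ and $1$. So $e=e'$ by Lemma~\ref{lem:unambiguous}. Then $a(e)=a'(e)$, and $I=J$.

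Next we choose distances from the center. For an edge $x$, let $r(x)$ be $0$ if $x$ is cut, $4$ if $x$ is high, and $2$ otherwise. For a vertex $u$, let $r(u)$ be $4$ if $u$ is an endpoint of a high edge, and $2$ otherwise. Draw the half of $x$ that is incident to $u$ linearly along the ray of $u$, with $u$ at radius $r(u)$ and the midpoint of $x$ at radius $r(x)$. The two halves agree at the midpoint, since they either use the same ray or meet at the center. So the drawing of each edge is $4$-Lipschitz. A taxon $p$ is drawn on the ray of $u(p)$, at radius
\[
r(p)=(1-\theta(p))\,r(x(p))+\theta(p)\,r(u(p)).
\]
This formula has the following consequences:
\begin{enumerate}
\item[(a)] $2\theta(p)\le r(p)\le4$;
\item[(b)] if $x(p)$ is not cut, then $r(p)\ge2$;
\item[(c)] if $x(p)$ is not high, then $r(p)\le2+2\theta(p)$;
\item[(d)] if $r(p)>2$, then $u(p)$ is an endpoint of a high edge.
\end{enumerate}

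Let $s(p,p')$ be the distance between $p$ and $p'$ in the star. We claim that
\begin{equation}\label{eq:window}
\mu(p,p')\le s(p,p')\le\mu(p,p')+6,
\end{equation}
and check this for each rule of Definition~\ref{defn:delta}.

Under rule (1), the Lipschitz bound gives $0\le s(p,p')\le8/\tau$.

Under rule (2), the two edges belong to disjoint arms, so $p$ and $p'$ are on different rays and $s(p,p')=r(p)+r(p')\le8$. If neither edge is cut, then both lie entirely at radius at least $2$. If one is cut, then the other is high and lies entirely at radius $4$. In both cases $s(p,p')\ge4$.

Under rule (3), suppose that $s(p,p')>6$. Then $p$ and $p'$ are on different rays, both at radius greater than $2$. By (d), $u(p)$ and $u(p')$ belong to active arms. These arms have different bases, so they are disjoint by Lemma~\ref{lem:matching}. But then $H(u(p))\cap H(u(p'))=\emptyset$, a contradiction.

Under rules (4) and (5), the sets $H(u(p))$ and $H(u(p'))$ are disjoint. Hence $s(p,p')=r(p)+r(p')$, and the edges $x(p),x(p')$ belong to different arms. Under rule (4), these edges are not both high, by \eqref{eq:key}, and \eqref{eq:window} follows from (a) and (c). Under rule (5), they are not both cut, because true positions are compatible, and \eqref{eq:window} follows from (a) and (b).

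Finally, attach each taxon to its point of the star by a pendant edge of length $10$. The resulting tree metric is $s+20\cdot\one$. By \eqref{eq:window}, it is within $3$ of $\mu+23\cdot\one=\delta$.
\end{proof}

\section{L-infinity distance to tree space for unsatisfiable formulas}\label{sec:lower}

This section proves the following proposition and then completes the proof of Theorem~\ref{thm:reduction}.

\begin{prop}\label{prop:sound}
If $\psi$ is unsatisfiable and the tables satisfy (T1)--(T3), then $d(\delta,\calg_X)\ge5-4/\tau$.
\end{prop}

Assume the hypotheses, and suppose for contradiction that some $t\in\calg_X$ has $\|\delta-t\|_\infty<5-4/\tau$. Let $T$ be a tree whose metric differs from $t$ by a multiple of $\one$. For an edge $x$ of $G$, let $T_x$ be the path in $T$ between the two endpoints of $x$.

\begin{lemma}\label{lem:disjoint}
If $x$ and $x'$ conflict, then $T_x$ and $T_{x'}$ have no common vertex.
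\end{lemma}

\begin{proof}
The path $T_x$ is covered by the paths between consecutive taxa on $x$, and similarly for $x'$. So a common vertex would lie on the path between consecutive taxa $p_1,p_2$ on $x$, and on the path between consecutive taxa $p_1',p_2'$ on $x'$. The triangle inequality through that vertex gives
\[
t(p_1,p_1')+t(p_2,p_2')\le t(p_1,p_2)+t(p_1',p_2'),
\]
where the multiple of $\one$ has canceled. On the left, $\delta$ takes the value $27$, so each summand exceeds $22+4/\tau$. On the right, $\delta$ takes the value $17+8/\tau$, so each summand is less than $22+4/\tau$. This is a contradiction.
\end{proof}

Choose a centroid $o$ of the left hubs. That is, $o$ is a vertex of $T$ such that each component of $T-o$ carries at most half of the left hubs. Say that an edge $x$ of $G$ \emph{crosses} if $o\in T_x$. Our goal is to find two crossing edges that conflict.

\begin{lemma}\label{lem:cross}
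The set $\calb$ of arms $I$ for which $(I,\emptyset)$ crosses has at least $R/4$ elements. If $(I,\pi)$ crosses and $\pi$ has length less than $D$, then every query has an answer that extends $\pi$ to a position $\pi'$ for which $(I,\pi')$ crosses.
\end{lemma}

\begin{proof}
For each right hub, the paths in $T$ to at least half of the left hubs contain $o$. If the path between the hubs of a link contains $o$, then so does the path from one of these hubs to the middle vertex. There are $R/2$ links, which gives the first claim. For the second, the path $T_{(I,\pi)}$ is covered by the paths $T_{(I,\pi')}$, where $(I,\pi')$ runs along the path that Definition~\ref{defn:graph} adds for the query.
\end{proof}

Thus $T$ answers queries on each arm of $\calb$. By a \emph{$j$-step extension} of a crossing edge $(I,\pi)$ we mean a crossing edge $(I,\pi')$, where $\pi'$ is obtained from $\pi$ by appending $j$ queries with answers. The length and the record of an edge are those of its position. The next lemma is our only use of unsatisfiability. It says that the answers cannot be confined to a short list.

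\begin{lemma}\label{lem:fresh}
Let $x$ be a crossing edge of length at most $D-3$, let $Z$ be a set of $K$ sites, and let $\Lambda\subseteq\ff$ have at most $\lambda$ elements. Then some $3$-step extension of $x$ records a value outside $\Lambda$ at a site of $Z$.
\end{lemma}

\begin{proof}
Viewing the elements of $\Lambda$ as integers, the product of their positive differences is less than $2^{b\lambda^2/2}$. By Chebyshev's bound, some prime $q\le b\lambda^2$ does not divide it. So the elements of $\Lambda$ have distinct residues modulo $q$.

Use Lemma~\ref{lem:cross} to answer the residue query $(Z,q)$. For $c\in Z$, let $s_c$ be the element of $\Lambda$ having the residue given for $c$, or $0$ if there is none. Let $f$ be the polynomial of degree less than $K$ with $f(c)=s_c$ for all $c\in Z$. Since $\psi$ is unsatisfiable, $f$ violates some clause $C$.

Next answer the clause query $(Z,C)$. The sums $\sum_c\beta_{c,z}$ satisfy $C$, so \eqref{eq:interpolation} shows that $\beta_{c,z}\ne z_{Z,c}(s_c)$ for some $c\in Z$ and some variable $z$ of $C$. Finally answer the value query $c$, and let $s$ be the answer. Legality gives $z_{Z,c}(s)=\beta_{c,z}$, so $s\ne s_c$. It also shows that $s$ has the residue given for $c$. Hence $s\notin\Lambda$.
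\end{proof}

We apply Lemma~\ref{lem:fresh} in two ways, to meet conditions (3) and (2) of Definition~\ref{defn:conflict}.

\begin{lemma}\label{lem:view}
Let $I\in\calb$, and let $\Lambda\subseteq\ff$ have at most $\lambda$ elements. Then there is a crossing edge $(I,\pi)$ of length at most $3\kappa$ whose record restricts to a view with no positive value in $\Lambda$.
\end{lemma}

\begin{proof}
There are $\binom{k^2}2\ge K$ pointers. Applying Lemma~\ref{lem:fresh} to $(I,\emptyset)$, we record a value outside $\Lambda$ at some pointer $e$. Mark the two rows of $e$. As long as more than $k$ rows are unmarked, these rows contain at least $K$ cells. Apply Lemma~\ref{lem:fresh} to record a value outside $\Lambda$ at one of those cells, and mark its row.

When exactly $k$ rows are unmarked, let $Q$ consist of them and the rows of $e$. Together with $e$ and the chosen cells, this defines a term $(P,N)$. Now answer the value queries at the sites of $N$. The total length is $3|P|+|N|\le3\kappa$.
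\end{proof}

Say that a crossing edge \emph{reaches} an arm $J$ if it has a $6$-step extension whose record activates $J$.

\begin{lemma}\label{lem:reach}
A crossing edge of length at most $3\kappa$ reaches all but at most $4\xi R$ arms.
\end{lemma}

\begin{proof}
First let $x$ be any crossing edge of length at most $D-3$. For each pivot $c$, let $S_c$ be the set of values recorded at $c$ by $3$-step extensions of $x$. Fewer than $K$ pivots have $|S_c|<L^6$. Otherwise we could take $K$ such pivots as $Z$ and the union of their sets $S_c$ as $\Lambda$, contradicting Lemma~\ref{lem:fresh}, since $KL^6\le\lambda$. These exceptional pivots form a fraction at most $K/L^2\le\xi$ of all pivots. Apply (T3) to the others. We find that for all but a fraction at most $2\xi$ of the pairs $(y,\omega)\in Y\times(Y\times\{0,1\})$, some $3$-step extension of $x$ has a record $\varphi$ with $\Gamma_y(\varphi)=\omega$.

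Now apply this to the given edge. For all but a fraction at most $2\xi$ of the pairs $(y_2,i)\in Y^2$, we can fix a $3$-step extension with $\Gamma_{y_2}\in\{i\}\times\{0,1\}$. Apply the same statement to each of these extensions. For all but a fraction at most $2\xi$ of the triples $(y_3,j,\sigma)$, a further $3$-step extension has $\Gamma_{y_3}=(j,\sigma)$. Its record activates the arm
\[
(y_3-i,\ y_2,\ y_3,\ y_2+j,\ \sigma).
\]
This correspondence between tuples $(y_2,i,y_3,j,\sigma)$ and arms is a bijection, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Apply Lemma~\ref{lem:view} a total of $M$ times to each arm of $\calb$, always taking $\Lambda$ to be the set of positive values of all the views obtained so far. This is allowed because $\kappa RM\le\lambda$. The result is a separated set $\Omega$ of $M|\calb|$ views. Each $a\in\Omega$ comes with an arm $I_a$ and a crossing edge $x_a$ of that arm, of length at most $3\kappa$, whose record extends $a$. Write $W=|\Omega|$. Lemma~\ref{lem:cross} gives $RM\le4W$.

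Call an ordered pair $(a,a')\in\Omega^2$ \emph{good} if the views are matched, the arms $I_a$ and $I_{a'}$ are disjoint, $x_a$ reaches $I_{a'}$, and $x_{a'}$ reaches $I_a$. By (T1) and Tur\'an's theorem, at least $W^2/L-W$ ordered pairs are matched. Each arm shares a hub with at most $4h^2=2R/h^2$ arms, so disjointness fails for at most $W\cdot2RM/h^2\le8W^2/h^2$ pairs. By Lemma~\ref{lem:reach}, each of the last two conditions fails for at most $W\cdot4\xi RM\le16\xi W^2$ pairs. The number of good pairs is therefore at least
\[
W^2\Bigl(\frac1L-\frac1W-\frac8{h^2}-\frac{32}{100L}\Bigr)\ge\frac{W^2}{2L}.
\]
By averaging over $\calb^2$, there are arms $I,J$ such that at least $M^2/(2L)$ good pairs have $I_a=I$ and $I_{a'}=J$. In particular, $I$ and $J$ are disjoint. Put
\[
\cala=\{a\in\Omega: I_a=I,\ x_a\text{ reaches }J\},\qquad
\cala'=\{a\in\Omega: I_a=J,\ x_a\text{ reaches }I\}.
\]
These sets satisfy the hypotheses of (T2). So some matched pair $(a,a')\in\cala\times\cala'$ has color $(I,J)$.

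Extend $x_a$ to a crossing edge whose record activates $J$, and extend $x_{a'}$ to a crossing edge whose record activates $I$. The new records still restrict to $a$ and $a'$, so the two new edges conflict. Both of their paths in $T$ contain $o$, contradicting Lemma~\ref{lem:disjoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If the empty position is not viable, then $\psi$ is unsatisfiable and Example~\ref{ex:four} is a valid output. Otherwise, sample the tables and output the map $\delta$ of Definition~\ref{defn:delta}. Since $k=O(m^{1/10})$, Lemma~\ref{lem:time} gives the running time. Proposition~\ref{prop:complete} gives (1), and Propositions~\ref{prop:tables} and~\ref{prop:sound} give (2).
\end{proof}

\end{document}
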